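\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title{The braids which give rise to interchange form a single orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers \theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{abstract}
A braiding on a monoidal category can be used in many ways to build an interchange transformation.
Forcey and Humes determined all the four-strand braids which serve this purpose. We give a short
and self-contained proof of their classification, carried out in the braid groups. An invertible
twisting operation is shown to preserve each of the defining equations. It generates the whole list
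from the standard crossing, and it moves an arbitrary solution to one which can be identified by
deleting strands and computing with $2\times 2$ matrices. Two questions raised by Forcey and Humes
are also answered.
\end{abstract}

\maketitle

\section{Introduction}

Braidings and interchange laws are two ways of expressing the commutativity of a tensor product.
Joyal and Street showed in \cite{JS} how to pass from either to the other when the interchange is
invertible. Balteanu, Fiedorowicz, Schw\"anzl and Vogt dropped the invertibility in \cite{Balt} and
arrived at the 2-fold monoidal categories. In a braided category, any four-strand braid with
permutation $(2~3)$ gives a natural map
\[
\eta_{ABCD}:(A\otimes B)\otimes(C\otimes D)\to(A\otimes C)\otimes(B\otimes D).
\]
Forcey and Humes asked in \cite{FH} when this map obeys the 2-fold monoidal axioms in every braided
category. The axioms become four unit conditions in the braid group $B_2$ and two associativity
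conditions, $Lb=Rb$ and $L'b=R'b$, in $B_6$. We write them out in Definition~\ref{def}. A braid $b$
which meets them is called \emph{interchanging and unital}. The main theorem of \cite{FH},
Theorem~3.6 in the numbering of the arXiv version, says that these braids are exactly
\[
b_{n^{\pm}}=(\sigma_2\sigma_1\sigma_3\sigma_2)^{\pm n}\,\sigma_2^{\pm1}\,
(\sigma_1\sigma_3)^{\mp n},\qquad n\ge 0 .
\]
Our goal is a simpler proof of this theorem.

The proof in \cite{FH} is the only earlier one we know, and it treats the two implications by
different methods. For sufficiency, Forcey and Humes build tensor products of enriched categories
from iterated opposites. They extract $L'b=R'b$ by enriching over a category of tangles, and deduce
$Lb=Rb$ from a rotational symmetry of $b_{n^\pm}$. For necessity, they show that $b$ is determined
by two of its two-strand sub-braids. They restrict these by means of Joyal and Street's
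construction of a braiding from an interchange, braided coherence, and the embedding theorem for
positive braids of \cite{Gar}. The remaining possibilities are matched with the list according to
parity.

We obtain both implications from one lemma, which says that the invertible operation
\[
T(x)=(\sigma_2\sigma_1\sigma_3\sigma_2)\,x\,(\sigma_1\sigma_3)^{-1}
\]
is a symmetry of the equations. The braids $b_{n^\pm}$ form the orbit of $\sigma_2$, so sufficiency
need only be checked for $\sigma_2$. For necessity we apply a power of $T$ which unlinks the outer
two strands, and then find that the braid has become $\sigma_2^{\pm1}$. The argument uses none of
the results named in the previous paragraph, and it has no cases.

Several ingredients have earlier sources. The operation $T$ is the braid form of the construction
with opposites in \cite[Theorem 2.15]{FH}, where it is applied to the two standard interchanges.
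That these two lie in one orbit is noted in \cite[Remark 2.16]{FH}. A related rotation of enriched
monoidal categories appears in \cite[Lemma 2.7]{MP}. Our four deletions of strands are unit
substitutions taken from \cite[Remark 1.5]{Balt} and \cite[Section 5]{FH}, and unlinking the outer
strands is a concrete counterpart of Joyal and Street's passage to an equivalent standard
interchange. What we add is the direct proof that $T$ is a symmetry for an arbitrary braid, and its
use to reduce the whole classification to the unlinked case.

The second section sets up notation for cables and states the conditions on a braid. The third
section contains the lemma and the proof of the classification. In the fourth section, which is not
needed for that proof, we answer two questions from \cite{FH} about double cosets.

\section{Braiding and Cabling}

We read braids from top to bottom, so that $xy$ is $x$ placed above $y$, and we number strands by
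their positions at the top. The standard generators are $\sigma_i$, the trivial braid on $n$
strands is $1_n$, and $x\otimes y$ is $x$ placed to the left of $y$.

\begin{definition}
Let $x\in B_n$ and let $w_1,\dots,w_n$ be non-negative integers. The \emph{cable}
$x[w_1,\dots,w_n]$ is obtained from a diagram of $x$ by replacing strand $i$ with a flat
\emph{ribbon} of $w_i$ parallel strands. Width $0$ means that the strand is deleted. We omit the
commas between numerical widths, and we write $c_{p,q}=\sigma_1[p,q]$ for the crossing of two
ribbons.
\end{definition}

For instance, if $x\in B_4$ then $x[1001]$ is the sub-braid on the outer two strands, and $x[0110]$
is the sub-braid on the inner two. We have $c_{p,0}=c_{0,p}=1_p$, $c_{1,2}=\sigma_1\sigma_2$ and
$c_{2,1}=\sigma_2\sigma_1$. Two elements of $B_4$ get names of their own:
\[
k=c_{1,1}\otimes c_{1,1}=\sigma_1\sigma_3,\qquad h=c_{2,2}=\sigma_2k\sigma_2 .
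\]

Cables obey two standard rules, both visible in a diagram. First, a product is cabled factor by
factor, with each strand keeping its width all the way down, and a cable of a cable of $x$ is again
a cable of $x$. Second, a braid tied in the strands of a single ribbon can be \emph{slid} from one
end of that ribbon to the other. Thus $\sigma_2c_{1,2}=c_{1,2}\sigma_1$, which is the braid
relation.

In this notation the definition of Forcey and Humes reads as follows.

\begin{definition}\label{def}
For $x\in B_4$ with permutation $(2~3)$, define the six-strand braids
\begin{align*}
Lx&=(x\otimes1_2)\,x[2211], & Rx&=(1_2\otimes x)\,x[1122],\\
L'x&=x[1212]\,(1_2\otimes x), & R'x&=x[2121]\,(x\otimes 1_2).
\end{align*}
A braid $x\in B_4$ is \emph{interchanging and unital} if it has permutation $(2~3)$ and satisfies
\begin{enumerate}
\item[(U)] the unit conditions $x[1100]=x[0011]=x[1010]=x[0101]=1_2$,
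\item[(I)] internal associativity $Lx=Rx$,
\item[(E)] external associativity $L'x=R'x$.
\end{enumerate}
\end{definition}

\begin{example}\label{standard}
The braid $\sigma_2$ is interchanging and unital. Only its inner strands cross, so (U) holds. Since
$\sigma_2$ and $\sigma_4$ commute,
\[
L\sigma_2=\sigma_2\sigma_4\sigma_3=\sigma_4\sigma_2\sigma_3=R\sigma_2,\qquad
L'\sigma_2=\sigma_3\sigma_2\sigma_4=\sigma_3\sigma_4\sigma_2=R'\sigma_2 .
\]
\end{example}

\section{Twisting an Interchange}

\begin{definition}
The \emph{twist} is the bijection $T:B_4\to B_4$ given by
\[
T(x)=hxk^{-1}=\;
\begin{tikzpicture}[x=4mm,y=4mm,baseline=-14mm,
  over/.style={preaction={draw,white,line width=3pt}}]
\foreach \i in {1,2} {\draw (\i,0) to[out=-90,in=90] (\i+2,-3);}
\foreach \i in {3,4} {\draw[over] (\i,0) to[out=-90,in=90] (\i-2,-3);}
\foreach \i in {1,3} {\draw (\i+1,-4.5) to[out=-90,in=90] (\i,-6.5);
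  \draw[over] (\i,-4.5) to[out=-90,in=90] (\i+1,-6.5);}
\draw (0.5,-3) rectangle (4.5,-4.5);
\node at (2.5,-3.75) {$x$};
\end{tikzpicture}\;.
\]
\end{definition}

If $x$ has permutation $(2~3)$ then so does $T(x)$, since its three factors rearrange the strands
as $1234\to3412\to3142\to1324$. The converse holds as well, because the permutation of $T(x)$
determines that of $x$.

\begin{lemma}\label{twist}
Let $x\in B_4$ have permutation $(2~3)$, and let $y=T(x)$. Each of the conditions {\rm(U)},
{\rm(I)}, {\rm(E)} holds for $y$ if and only if it holds for $x$. Moreover
\begin{equation}\label{outer}
y[1001]=\sigma_1\,x[0110],\qquad y[0110]=\sigma_1\,x[1001].
\end{equation}
\end{lemma}

\begin{proof}
Cabling the equation $yk=hx$ gives
\begin{equation}\label{key}
y[p,q,r,s]\,(c_{p,r}\otimes c_{q,s})=c_{p+q,\,r+s}\;x[r,s,p,q].
\end{equation}
Take two of the widths to be $1$ and the other two to be $0$. As $B_2$ is abelian, the six choices
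give \eqref{outer} together with
\begin{align*}
y[1100]&=x[0011], & y[1010]&=x[1010],\\
y[0011]&=x[1100], & y[0101]&=x[0101].
\end{align*}
This settles (U).

For (I), let $\Delta=\sigma_1c_{2,1}=\sigma_2c_{1,2}$ be the half twist in $B_3$. Then
\begin{align*}
Ly\,(\Delta\otimes\Delta)
&=(y\otimes1_2)\,y[2211]\,\sigma_1\sigma_4\,(c_{2,1}\otimes c_{2,1})\\
&=(yk\otimes1_2)\,y[2211]\,(c_{2,1}\otimes c_{2,1})
   &&\text{sliding $\sigma_1$ and $\sigma_4$ up}\\
&=(hx\otimes1_2)\,c_{4,2}\,x[1122] &&\text{by \eqref{key}}\\
&=(h\otimes1_2)\,c_{4,2}\,(1_2\otimes x)\,x[1122] &&\text{sliding $x$ down}\\
&=\Delta[222]\,Rx .
\end{align*}
The same steps with the other expression for $\Delta$ give
\begin{align*}
Ry\,(\Delta\otimes\Delta)
&=(1_2\otimes yk)\,y[1122]\,(c_{1,2}\otimes c_{1,2})\\
&=(1_2\otimes hx)\,c_{2,4}\,x[2211]=\Delta[222]\,Lx .
\end{align*}
Hence $Ly=Ry$ if and only if $Rx=Lx$.

For (E), we use $yk=hx$ and then \eqref{key}:
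\begin{align*}
L'y\;\sigma_1\sigma_3\sigma_5&=y[1212]\,(c_{1,1}\otimes hx)=c_{3,3}\,L'x,\\
R'y\;\sigma_1\sigma_3\sigma_5&=y[2121]\,(hx\otimes c_{1,1})=c_{3,3}\,R'x.
\end{align*}
Hence $L'y=R'y$ if and only if $L'x=R'x$.
\end{proof}

We can now prove the classification.

\begin{theorem}[Forcey and Humes]\label{main}
The interchanging and unital braids in $B_4$ are exactly the braids
$b_{n^\pm}=h^{\pm n}\sigma_2^{\pm1}k^{\mp n}$ with $n\ge0$.
\end{theorem}

\begin{proof}
From $h=\sigma_2k\sigma_2$ we get $T(\sigma_2^{-1})=\sigma_2$. Therefore $b_{n^+}=T^n(\sigma_2)$
and $b_{n^-}=T^{-n-1}(\sigma_2)$, and the list is the orbit $\{T^m(\sigma_2):m\in\mathbb Z\}$. All
its members are interchanging and unital, by Example~\ref{standard} and Lemma~\ref{twist}.

Conversely, let $b$ have permutation $(2~3)$ and satisfy (U) and (I). Its outer strands end in
their original order, so $b[1001]=\sigma_1^{2j}$ for some integer $j$. By \eqref{outer}, applying
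$T^2$ multiplies the outer sub-braid by $\sigma_1^2$. Thus $x=T^{-2j}(b)$ satisfies (U), (I) and
\[
x[1001]=1_2 .
\]
It suffices to show that $x=\sigma_2^{\pm1}$. Write $x[0110]=\sigma_1^z$.

Cabling $Lx=Rx$ with widths $p,q,r,s,t,u$ gives
\begin{multline*}
(x[p,q,r,s]\otimes1_{t+u})\;x[p+r,q+s,t,u]\\
=(1_{p+q}\otimes x[r,s,t,u])\;x[p,q,r+t,s+u].
\end{multline*}
We need four instances, whose widths are shown on the left:
\begin{align}
101001:&& (x[1010]\otimes1_1)\,x[2001]&=(1_1\otimes x[1001])\,x[1011],\label{d1}\\
100111:&& (x[1001]\otimes1_2)\,x&=(1_1\otimes x[0111])\,x[1012],\label{d2}\\
111001:&& (x[1110]\otimes1_1)\,x[2101]&=(1_2\otimes x[1001])\,x,\label{d3}\\
011010:&& (x[0110]\otimes1_1)\,x[1110]&=(1_1\otimes x[1010])\,x[0120].\label{d4}
\end{align}
The braids $x[1010]$ and $x[1001]$ are trivial, and so is the cable $x[2001]$ of the latter. By
\eqref{d1}, then, $x[1011]$ is trivial, and so is its cable $x[1012]$. Now \eqref{d2} reads
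$x=1_1\otimes x[0111]$. Cabling this equality, we find
\[
x[1110]=1_1\otimes x[0110]=\sigma_2^z,\qquad x[2101]=1_2\otimes x[0101]=1_4 .
\]
So \eqref{d3} reads $x=\sigma_2^z$, and \eqref{d4} reads $x[0120]=\sigma_1^z\sigma_2^z$.

In $g=x[0120]$ a ribbon runs from positions $2,3$ to positions $1,2$. Sliding a crossing along it
gives $\sigma_2g=g\sigma_1$. Apply the classical homomorphism $B_3\to SL_2(\mathbb Z)$, under which
\[
\sigma_1\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\sigma_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad
g=\sigma_1^z\sigma_2^z\mapsto\begin{pmatrix}1-z^2&z\\-z&1\end{pmatrix}.
\]
The upper right entries for $\sigma_2g$ and $g\sigma_1$ are $z$ and $1-z^2+z$. Hence $z=\pm1$, and
$x=\sigma_2^{\pm1}$.
\end{proof}

\begin{remark}\label{extra}
The second half of the proof did not use (E). Thus the permutation $(2~3)$, the unit conditions and
internal associativity already force a braid onto the list. Also, $T^m(\sigma_2)$ has exponent sum
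$2m+1$. So the list has no repetitions, and there is exactly one interchanging and unital braid of
each odd exponent sum.
\end{remark}

\section{Implications for Double Cosets}

Let $H=\langle h\rangle$, $K=\langle k\rangle$ and $K'=\langle\sigma_1,\sigma_3\rangle$. Forcey and
Humes suggest in \cite[Remark 2.10]{FH} that internal associativity and the permutation $(2~3)$,
with no unit conditions, may force a braid to lie in $H\sigma_2K'$. This is the case.

\begin{theorem}
Let $b\in B_4$ have permutation $(2~3)$. Then $Lb=Rb$ if and only if
$b=T^m(\sigma_2)\,\sigma_1^{2i}\sigma_3^{2j}$ for some integers $m,i,j$.
\end{theorem}

\begin{proof}
For any $x$ with permutation $(2~3)$, sliding gives
\[
L(x\sigma_1^2)=Lx\,(\sigma_1^2c_{2,1}c_{1,2}\otimes1_3),\qquad
R(x\sigma_1^2)=Rx\,(\sigma_2^2c_{1,2}c_{2,1}\otimes1_3).
\]
Both of the new factors equal $\Delta^2\otimes1_3$. In the same way, replacing $x$ by $x\sigma_3^2$
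multiplies $Lx$ and $Rx$ on the right by $1_3\otimes\Delta^2$. So (I) is unaffected by right
multiplication by $\sigma_1^{\pm2}$ or $\sigma_3^{\pm2}$, and the stated braids satisfy it.

Now suppose that $Lb=Rb$. Keeping only strands $1,2$ in this equation gives $b[1100]^2=b[1100]$,
and keeping only strands $5,6$ gives $b[0011]=b[0011]^2$. Both sub-braids are therefore trivial.
Because of the permutation we can write $b[1010]=\sigma_1^{2i}$ and $b[0101]=\sigma_1^{2j}$. Then
$b\,\sigma_1^{-2i}\sigma_3^{-2j}$ satisfies (U) and (I), and Remark~\ref{extra} applies.
\end{proof}

The introduction of \cite{FH} observes that the braids $b_{n^\pm}$ lie in
$H\sigma_2^{\pm1}K\cap K\sigma_2^{\pm1}H$, and asks whether any others do. The signs do not affect
these double cosets, since $h\sigma_2^{-1}k^{-1}=\sigma_2=k^{-1}\sigma_2^{-1}h$.

\begin{theorem}
The intersection $H\sigma_2K\cap K\sigma_2H$ consists exactly of the braids $b_{n^\pm}$.
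\end{theorem}

\begin{proof}
Sliding gives $hk=kh$. This product commutes with $\sigma_2$, because
$hk\sigma_2=\sigma_2k\sigma_2k\sigma_2=\sigma_2kh$. Hence
\[
T^m(\sigma_2)=k^{-m}(hk)^m\sigma_2k^{-m}=k^{-m}\sigma_2h^m ,
\]
and the orbit lies in the intersection. Conversely, strands $1$ and $2$ never cross in a word
$h^i\sigma_2k^j$, whereas $(k^l\sigma_2h^m)[1100]=\sigma_1^{l+m}$. If $k^l\sigma_2h^m$ lies in
$H\sigma_2K$, it follows that $l=-m$, and the braid is $T^m(\sigma_2)$.
\end{proof}

\end{document}
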